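# Finite Lorentzian distance and steep functions that are smooth off a set of codimension 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rennie and Whale proved that a spacetime has finite Lorentzian distance if and only if it carries a generalised time function with $g(\nabla f,\nabla f)\le-1$ almost everywhere. We prove, with no further hypothesis, that the function can be chosen $C^\infty$ outside a closed union of null lines of zero $(n-\frac12)$-dimensional Hausdorff measure. The exponent is sharp in every dimension $n\ge2$. The Lorentzian distance formula also holds with functions smooth outside closed sets of this size. As an application, a spacetime without null lines embeds isometrically in a Minkowski space if and only if its distance is finite.

## 1. Introduction

A *spacetime* $(M,g)$ is a smooth, connected, time-oriented Lorentzian manifold of dimension $n\ge2$ and signature $(-,+,\dots,+)$. We write $\le$ and $\ll$ for the causal and chronological relations, $\ell$ for Lorentzian length, and $d$ for the Lorentzian distance. Causal curves are future directed and locally Lipschitz. A *null line* is an inextendible achronal null geodesic. We fix a complete Riemannian metric $h$ on $M$.

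A function $f:M\to\mathbb R$, not necessarily continuous, is *steep* if
$$f(q)-f(p)\ge d(p,q)\qquad\text{whenever }p\le q .$$
A steep function increases strictly along timelike curves. Wherever it is $C^1$, it satisfies $df(v)\ge\sqrt{-g(v,v)}$ on future causal vectors. Equivalently, $\nabla f$ is past directed and $g(\nabla f,\nabla f)\le-1$.

### Previous results

Without causality assumptions, Rennie and Whale [RW1] proved that $d$ is finite if and only if some function increases strictly along timelike curves and satisfies $g(\nabla f,\nabla f)\le-1$ almost everywhere. They also expressed $d$ as an infimum over such functions, extending formulas of Moretti and Franco. In [RW2] they characterised continuity of a finite $d$ by continuity of the functions they construct.

Functions monotone along causal curves are differentiable almost everywhere and continuous outside a countable union of achronal sets; see [RW1, B+]. These exceptional sets may be dense, so this gives no open set on which the function is regular.

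Smooth steep functions are known under stronger hypotheses. Müller and Sánchez [MS] constructed them on globally hyperbolic spacetimes. They also proved [MS, Theorem 1.1] that a spacetime has a smooth steep function if and only if it embeds isometrically in some Minkowski space. Minguzzi [M2] proved that this happens exactly for *stable* spacetimes, those in which causality and finiteness of the distance both persist under small perturbations of the metric. These include the stably causal spacetimes with finite continuous distance, for which he proved the smooth distance formula.

### New results

Call $E\subset M$ **thin** if
$$\operatorname{dist}_h(\cdot,E)^{-1/2}\in L^1_{\rm loc}(M).$$
This condition does not depend on $h$. Finite sets, including the empty set, are thin, as are subsets and finite unions of thin sets.

A thin set is Lebesgue null, and the $r$-neighbourhood of any bounded part of it has volume $o(r^{1/2})$. That part is therefore covered by $o(r^{1/2-n})$ balls of radius $r$. Hence **thin sets satisfy $\mathcal H^{n-1/2}(E)=0$.**

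**Theorem 1.** *A spacetime has finite Lorentzian distance if and only if there are a steep function $F:M\to\mathbb R$ and a closed set $\Lambda\subset M$ such that:*

1. *$F$ is $C^\infty$ on $M\setminus\Lambda$, and $g(\nabla F,\nabla F)\le-1$ there;*
2. *$\Lambda$ is a disjoint, possibly empty, union of null lines;*
3. *$\Lambda$ is thin, so $\mathcal H^{n-1/2}(\Lambda)=0$.*

*If $M$ is also strongly causal, $\Lambda$ can be chosen to lie locally in finitely many Lipschitz hypersurfaces.*

The next theorem shows that, for singular sets of product form, thinness is exactly the right condition.

**Theorem 2.** *Let $n\ge2$, and let $K\subset\mathbb R$ be a nonempty compact set with $\operatorname{dist}(\cdot,K)^{-1/2}\in L^1_{\rm loc}(\mathbb R)$. There is an $n$-dimensional spacetime with finite and continuous distance, containing a coordinate domain $(\frac12,1)\times\mathbb R\times\mathbb R^{n-2}$, such that at every point of*
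$$\Sigma=(\tfrac12,1)\times K\times\mathbb R^{n-2}$$
*strong causality fails, and no function nondecreasing along timelike curves is differentiable with timelike gradient. One can choose $K$ so that $\Sigma$ has Hausdorff dimension $n-\frac12$.*

**Corollary 3.**

*(a) For a spacetime without null lines, the following are equivalent: $d$ is finite; there is a smooth steep function; the spacetime embeds isometrically in some Minkowski space.*

*(b) In every spacetime with finite distance, the set where strong causality fails is thin.*

Part (a) assumes no causality condition and no continuity of $d$. It is a metric counterpart of Minguzzi's theorem that chronological spacetimes without null lines are stably causal [M1].

**Theorem 4.** *Suppose $d$ is finite. Let $\mathcal S$ be the class of steep functions that are $C^\infty$ outside some closed thin set. Then, for all $p,q\in M$,*
$$d(p,q)=\inf_{F\in\mathcal S}\max\{F(q)-F(p),0\}.$$
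*If $d$ is continuous at $(p,q)$, the infimum may be restricted to functions as in Theorem 1.*

### Method

To a steep function $f$ we attach the set $\Lambda(f)$ swept out by the null lines in its generalised level sets. We show that $\Lambda(f)$ is thin (§3) and that $f$ can be smoothed away from it (§§4–5). The set $\Lambda(f)$ plays the role of the Aubry set in weak KAM theory [FS].

The passage to $M\times\mathbb R$ is Minguzzi's product trick [M2]. Opening cones on successive compact sets is in the spirit of [M1]. The last smoothing step is de Rham's regularisation, which Bernard and Suhr used for cone fields in [BS].

We use standard causality theory [BEE] freely. This includes the reverse triangle inequality, lower semicontinuity of $d$, and the fact that achronal causal curves are null geodesics up to parametrisation.

## 2. Steep functions

A function is steep if and only if it increases by at least $\ell(\gamma)$ along each compact causal curve $\gamma$. By subdividing curves, steepness is a local property.

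For steep $f$, put
$$f^-(x)=\sup_{y\ll x}f(y),\qquad f^+(x)=\inf_{y\gg x}f(y),\qquad S_c=\{f^-\le c\le f^+\}.$$
Let $\Lambda(f)$ be the union of all null lines that are contained in some $S_c$.

**Lemma 2.1.** *Let $f$ be steep.*

*(a) $f$ is locally bounded, and $f^-$ and $f^+$ are its lower and upper semicontinuous envelopes. They are its limits along any timelike curve approaching the point from the past and from the future, respectively.*

*(b) If $x\ll y$, then $f^-(y)-f^+(x)\ge d(x,y)>0$. Both $f^-$ and $f^+$ are steep, and each $S_c$ is closed and achronal.*

*(c) $\Lambda(f)$ is closed and is a disjoint union of null lines.*

*Proof.* (a) If $y\ll x\ll y'$, then $f(y)\le f\le f(y')$ on the neighbourhood $I^+(y)\cap I^-(y')$ of $x$. Also, $x$ lies in the closures of $I^\pm(x)$. The assertions follow.

(b) Let $x'\to x$ from the future and $y'\to y$ from the past in $f(y')-f(x')\ge d(x',y')$. Lower semicontinuity of $d$ gives the inequality, which implies that $S_c$ is achronal. Closedness follows from (a). If $x'\ll x\le y$, then
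$$f^-(y)\ge f(x')+d(x',y)\ge f(x')+d(x,y).$$
Thus $f^-$ is steep, and dually so is $f^+$.

(c) Suppose $x_j\to x$, where $x_j$ lies on a null line in $S_{c_j}$. Along a subsequence, $c_j\to c$ and the directions of the lines at $x_j$ converge. By semicontinuity, the inextendible limiting geodesic lies in $S_c$. So $x\in\Lambda(f)$.

Suppose two lines, in $S_c$ and $S_{c'}$ with $c\ge c'$, meet with different directions. Following the first and then the second gives $x\in S_c$ and $y\in S_{c'}$ with $x\ll y$. By (b), $c'\ge f^-(y)>f^+(x)\ge c$, a contradiction. ∎

The next lemma is essentially the existence result of [RW1]. We give a short proof by McShane's extension method.

**Lemma 2.2.** *If $d$ is finite and $p\ne q$, there is a steep $f$ with $f^-(q)-f^+(p)\le d(p,q)$.*

*Proof.* Finiteness excludes closed timelike curves. Choose a dense sequence of distinct points $x_1=p,\ x_2=q,\ x_3,\dots$. We construct numbers $c_i$ such that
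$$c_j-c_i\ge d(x_i,x_j)\quad\text{whenever }x_i\ll x_j.$$
Start with $c_1=0$ and $c_2=d(p,q)-d(q,p)$. At stage $m$ we need
$$c_m\ge c_i+d(x_i,x_m)\ \text{ if }x_i\ll x_m,\qquad c_m\le c_j-d(x_m,x_j)\ \text{ if }x_m\ll x_j,$$
for $i,j<m$. These finitely many bounds are compatible by the reverse triangle inequality.

Set $f(x)=\sup\{c_i+d(x_i,x):x_i\ll x\}$. Then $c_i\le f(x)\le c_j$ whenever $x_i\ll x\ll x_j$. So $f$ is finite, $f^+(p)\ge c_1$ and $f^-(q)\le c_2$. The reverse triangle inequality shows that $f$ is steep. ∎

## 3. The size of $\Lambda(f)$

For steep $f$ and $\delta>0$, let $E^+_\delta$ be the set of initial points of future-directed null geodesic segments of $h$-length $\delta$ that lie in some $S_c$. Let $E^-_\delta$ be the set of their final points.

**Proposition 3.1.** *The sets $E^\pm_\delta$ are thin. In particular, $\Lambda(f)\subset E_1^+$ is thin.*

*Proof.* By time duality, consider $E=E^+_\delta$. It suffices to prove integrability near a point $o\in\overline E$.

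*Step 1: a square-root inequality.* Take a convex normal neighbourhood $V$ of $o$, with coordinates $(t,y)\in\mathbb R\times\mathbb R^{n-1}$ centred at $o$ and with $e=\partial_t$ future timelike. Decreasing $\delta$ enlarges $E$, so we may assume that the closed $2\delta$-ball about $o$ lies in $V$. Let $W$ be a small closed coordinate ball about $o$.

For $x\in E\cap W$, let $q$ be the end of a segment as in the definition, so that $x,q\in S_c$. The function
$$Q(x,q)=-g(\exp_x^{-1}q,\exp_x^{-1}q)$$
is smooth on $V\times V$. For our pairs,
$$Q(x,q)=0,\qquad \frac{d}{ds}\Big|_{s=0}Q(x-se,q)=-2g(e,\exp_x^{-1}q).$$
The vectors $\exp_x^{-1}q$ lie in a compact set of nonzero future null vectors. So this derivative has a uniform positive lower bound.

Since $x-se\ll x\le q$ within $V$, Taylor's formula gives $\kappa,s_0>0$ such that $d(x-se,q)\ge\kappa\sqrt s$ for $0<s\le s_0$. Shrink $W$ to have diameter at most $s_0$. As $f^+(x)\ge c\ge f^-(q)$, Lemma 2.1(b) yields
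$$f^+(x)-f^+(x-se)\ge\kappa\sqrt s\qquad(x\in E\cap W,\ s>0,\ x-se\in W).\tag{1}$$

*Step 2: transfer to a vertical line.* Choose $C\ge1$ such that every vector $Ce+v$ with Euclidean norm $|v|\le1$ is future timelike throughout $W$. Fix a small $a>0$. For $y\in[-a,a]^{n-1}$ and $0<\eta\le a$, put
$$\varphi(t)=f^+(t,y),\qquad \rho(t)=\eta+\operatorname{dist}\big((t,y),E\cap W\big),$$
using Euclidean distance. Since $o\in\overline E$, we have $\rho\le(1+\sqrt n)a$ on $[-a,a]$. For $a$ small, all points used below therefore lie in $W$.

Given $t\in[-a,a]$, choose $x\in E\cap W$ within distance $\rho(t)$ of $(t,y)$. Then
$$x\le(t+C\rho(t),y),\qquad (t-s-C\rho(t),y)\le x-se .$$
By (1),
$$\varphi(t+C\rho(t))-\varphi(t-s-C\rho(t))\ge\kappa\sqrt s\qquad(0<s\le a).\tag{2}$$

*Step 3: selection and summation.* Select points of $[-a,a]$ successively. At each stage, choose a minimiser of $\rho$ on the compact set of those $t$ that satisfy $|t-t'|\ge4C\rho(t)$ for all previously selected $t'$. Stop when this set is empty.

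Since $\rho\ge\eta$, the process stops with a finite set $T$. The selected values of $\rho$ are nondecreasing in the order of selection. Hence
$$|t-t'|\ge4C\max\{\rho(t),\rho(t')\}\quad\text{for distinct }t,t'\in T.$$
The stopping condition gives $\operatorname{dist}(t,T)<4C\rho(t)$ for all $t\in[-a,a]$.

Write $T=\{t_0<\dots<t_m\}$ and $\Delta_i=t_i-t_{i-1}$. The separation property gives
$$t_i-\Delta_i/2-C\rho(t_i)\ge t_{i-1}+C\rho(t_{i-1}).$$
By (2) and monotonicity of $\varphi$,
$$\kappa\sqrt{\Delta_i/2}\le\varphi(t_i+C\rho(t_i))-\varphi(t_{i-1}+C\rho(t_{i-1})).$$
The right-hand sides telescope, so $\sum_i\sqrt{\Delta_i/2}\le\kappa^{-1}\operatorname{osc}_Wf^+$. Consequently,
$$\int_{-a}^a\rho^{-1/2}\,dt\le2\sqrt C\int_{-a}^a\operatorname{dist}(t,T)^{-1/2}\,dt\le8\sqrt C\left(\sqrt{2a}+\kappa^{-1}\operatorname{osc}_Wf^+\right).$$
This bound is independent of $y$ and $\eta$. Let $\eta\downarrow0$ and integrate in $y$. ∎

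**Proposition 3.2.** *If $M$ is strongly causal and $d$ is finite, there is a steep $u$ such that $\Lambda(u)$ lies locally in finitely many Lipschitz hypersurfaces.*

*Proof.* Take a steep $f$ and a finite measure $\mu$ with smooth positive density. Put $\tau(x)=\mu(I^-(x))$ and $u=f+\tau$. Then $u$ is steep, and $u^-=f^-+\tau$ by Lemma 2.1(a) and monotone convergence.

We claim that $u^+-u^-$ is locally bounded away from zero on $\Lambda(u)$. Otherwise there are $x_j\to x$ with $(u^+-u^-)(x_j)\to0$, where $x_j$ lies on a null line in the generalised level set $S_{c_j}$ of $u$.

Let $U$ be an open causally convex neighbourhood of $x$ inside a convex normal neighbourhood. On $U$ the causal relation is closed and antisymmetric. After passing to a subsequence, choose $y_j\ge x_j$ on these lines with $y_j\to y\in U\setminus\{x\}$. Then $y\notin J^-(x)$, so there is a closed ball
$$D\subset(U\cap I^-(y))\setminus J^-(x).$$
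For large $j$ we have $D\subset I^-(y_j)\setminus I^-(x_j)$. Hence
$$u^+(x_j)\ge c_j\ge u^-(y_j)\ge u^-(x_j)+\mu(D),$$
a contradiction.

Thus, locally, $u$ is bounded and $u^+-u^-\ge\delta_0>0$ on $\Lambda(u)$. So $\Lambda(u)$ is locally covered by finitely many sets $S_c$ with $c\in\delta_0\mathbb Z$. Achronal sets lie locally in Lipschitz graphs. ∎

## 4. Opening the cones away from null lines

In this section $N$ is a manifold with a complete Riemannian metric $H$ and a smooth 1-form $\theta$. A time-oriented Lorentzian metric $G$ is *admissible* if $\theta>0$ on its future causal vectors. For smooth $a\ge0$, the metric $G-a\theta^2$ is then admissible too. Its cones contain those of $G$, and are strictly wider where $a>0$.

We use the limit curve lemma in the following form.

> Let $\chi\ge0$ be smooth and let $0\le\varepsilon_j\to0$. Let $\gamma_j:\mathbb R\to N$ be inextendible $(G-\varepsilon_j\chi\theta^2)$-causal curves, parametrised by $H$-arclength, with $\gamma_j(0)$ convergent. Then a subsequence converges locally uniformly to an inextendible $G$-causal curve.

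This follows from the usual lemma [BEE] applied to $G-\varepsilon\chi\theta^2$ for each $\varepsilon>0$; see also [M2].

A *pair* $(G,A)$ consists of an admissible metric and an open set $A$ with $J_G^+(A)=A$. Put
$$B=\partial A,\qquad P=N\setminus\overline A.$$
The standard properties of future sets give $J^+(\overline A)=\overline A$, $J^-(P)=P$ and $\overline P=N\setminus A$. Time reversal therefore exchanges the roles of $A$ and $P$.

Let $R^+$ be the set of initial points of future-inextendible causal curves contained in $B$. Define $R^-$ dually. Both sets are closed by the limit curve lemma. Their intersection
$$L=R^+\cap R^-$$
is the union of the inextendible causal curves contained in $B$. For other pairs, we mark the corresponding sets with subscripts.

**Lemma 4.1.** *Let $(G,A)$ be a pair and let $Z\subset P$ be closed in $N$. Let $\chi\ge0$ be smooth, with compact support $K$ disjoint from $R^+$. Let $K'$ be a compact set disjoint from $R^-$. For all small $\varepsilon>0$, the pair*
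$$G_\varepsilon=G-\varepsilon\chi\theta^2,\qquad A_\varepsilon=J^+_{G_\varepsilon}(A)$$
*satisfies*
$$A\subset A_\varepsilon,\qquad Z\subset P_\varepsilon,\qquad K'\cap R^-_\varepsilon=\varnothing,\qquad L_\varepsilon\subset L .$$

*Proof.* The causal future of an open set is open, so $(G_\varepsilon,A_\varepsilon)$ is a pair. For $\varepsilon\ge0$, let $D_\varepsilon$ be the set of endpoints of possibly constant $G_\varepsilon$-causal curves that start in $K\cap B$ and avoid $A$.

First we show that
$$A\subset A_\varepsilon\subset A\cup D_\varepsilon.\tag{3}$$
Let $\gamma$ be a $G_\varepsilon$-causal curve from $A$ to a point outside $A$, and let $s=\sup\{r:\gamma(r)\in A\}$. Then $\gamma(s)\in B$. If $\gamma(s)\notin K$, the curve is $G$-causal near $s$, which forces $\gamma(s)\in A$. So $\gamma(s)\in K\cap B$, and (3) follows.

Next we claim:

$(*)$ *If $0\le\varepsilon_j\to0$ and $x_j\in D_{\varepsilon_j}$, then a subsequence of $(x_j)$ converges to a point of $D_0$.*

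Extend the defining curves to inextendible curves $\gamma_j$, parametrised by $H$-arclength, with $\gamma_j(0)\in K\cap B$ and $x_j=\gamma_j(s_j)$. Along a subsequence, $\gamma_j\to\gamma$ and $s_j\to s\in[0,\infty]$. Up to parameter $s$, the part of $\gamma$ starting at $\gamma(0)$ avoids the open set $A$. It also stays in $\overline A$, so it lies in $B$. Since $\gamma(0)\in K$ is not in $R^+$, we have $s<\infty$. Thus $x_j\to\gamma(s)\in D_0$, proving $(*)$.

By $(*)$, the set $D_0\subset B$ is compact, and $D_\varepsilon$ lies in any given neighbourhood of $D_0$ for small $\varepsilon$. Moreover $D_0\cap R^+=\varnothing$, because otherwise concatenation would give a point of $K\cap R^+$.

Choose a compact neighbourhood $C$ of $D_0$ disjoint from $R^+\cup Z$. For small $\varepsilon$, (3) shows that $A_\varepsilon$ agrees with $A$ outside $C$. Hence $Z\subset P_\varepsilon$ and $B_\varepsilon\setminus C=B\setminus C$.

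By (3), we also have $B_\varepsilon\subset B\cup\overline{D_\varepsilon}$. So limits of points of $B_\varepsilon$ as $\varepsilon\to0$ belong to $B$. By the limit curve lemma, limits of points of $R^\pm_\varepsilon$ belong to $R^\pm$. Compactness now gives, for small $\varepsilon$,
$$R^-_\varepsilon\cap K'=\varnothing,\qquad R^+_\varepsilon\cap(K\cup C)=\varnothing .$$
An inextendible $G_\varepsilon$-causal curve in $B_\varepsilon$ consists of points of $R_\varepsilon^+$, so it avoids $K\cup C$. It is therefore a $G$-causal curve in $B$. Thus $L_\varepsilon\subset L$. ∎

**Proposition 4.2.** *Let $(G,A)$ be a pair, and let $Z_+\subset A$ and $Z_-\subset P$ be closed in $N$. There are a set $A_\infty$ and smooth functions $0\le a_1\le a_2\le\cdots$ such that:*

1. *$Z_+\subset A_\infty\subset N\setminus Z_-$;*
2. *for each $k$, every $(G-a_k\theta^2)$-causal curve starting in $A_\infty$ stays in $A_\infty$;*
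3. *every compact subset of $N\setminus L$ lies in $\{a_k>0\}$ for some $k$.*

*Proof.* Let $(K_k)$ be a compact exhaustion of the open set $N\setminus L$. Starting from $a_0=0$ and $A_0=A$, we construct pairs $(G-a_k\theta^2,A_k)$ with
$$Z_+\subset A_k,\quad Z_-\subset P_k,\quad L_k\subset L,\quad a_k\ge a_{k-1},\quad a_k>0\text{ on }K_k.$$

Since $L_{k-1}\subset L$, the two open sets $N\setminus R^\pm_{k-1}$ cover $K_k$. Choose smooth $\chi^\pm\ge0$, compactly supported in these respective sets, with $\chi^++\chi^->0$ on $K_k$.

Apply Lemma 4.1 with $\chi=\chi^+$, $Z=Z_-$ and $K'=\operatorname{supp}\chi^-$. To the resulting pair, apply the time dual of the lemma with $\chi=\chi^-$, $Z=Z_+$ and $K'=\varnothing$. This produces the $k$-th pair.

Set $A_\infty=\bigcup_m\bigcap_{j\ge m}A_j$. Properties 1 and 3 are clear. For $j\ge k$, the set $A_j$ is invariant under $(G-a_k\theta^2)$-causal curves. This gives property 2. ∎

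## 5. Smoothing away from $\Lambda(f)$

**Theorem 5.1.** *Let $f$ be steep and let $\lambda>1$. Let $\alpha,\beta$ be continuous functions on $M$ with $\alpha<\lambda f^-$ and $\lambda f^+<\beta$. Then there is a steep $F$, with $\alpha\le F\le\beta$, that is $C^\infty$ on $\Omega=M\setminus\Lambda(f)$.*

Such $\alpha,\beta$ always exist: by semicontinuity, one can patch local constants with a partition of unity.

*Proof.* Fix a smooth 1-form $\theta$ on $M$ that is positive on future causal vectors. Put $g_\eta=g-\eta\theta^2$. Call a function *$\eta$-steep on $U$* if it increases by at least the $g_\eta$-length along every $g_\eta$-causal curve in the open set $U$. This property is local, and it persists when $\eta\ge0$ is decreased.

Choose continuous $\alpha_0,\beta_0$ with $\alpha<\alpha_0<\lambda f^-$ and $\lambda f^+<\beta_0<\beta$.

*Step 1: the product.* On $N=M\times\mathbb R$ take $G=g+dz^2$, the pullback of $\theta$, and
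$$A=\{(x,z):z<\lambda f^-(x)\}.$$
A $G$-causal curve from $(x,z)$ to $(y,z')$ projects to a causal curve and satisfies $|z'-z|\le d(x,y)$. Since $\lambda f^-$ is steep and lower semicontinuous, $(G,A)$ is a pair. Moreover,
$$\overline A\subset\{z\le\lambda f^+\},\qquad B\subset\{\lambda f^-\le z\le\lambda f^+\}.$$

Suppose such a curve lies in $B$. If $d(x,y)>0$, Lemma 2.1(b) gives
$$z'-z\ge\lambda\big(f^-(y)-f^+(x)\big)\ge\lambda d(x,y)>d(x,y),$$
which is impossible. So $z$ is constant along every causal curve in $B$, and the projection of the curve lies in $S_{z/\lambda}$. It follows that
$$L\subset\Lambda(f)\times\mathbb R.$$

*Step 2: steepness for wider cones.* Apply Proposition 4.2 with $Z_+=\{z\le\alpha_0\}$ and $Z_-=\{z\ge\beta_0\}$. Define
$$F_0(x)=\sup\{z:(x,z)\in A_\infty\}.$$
Then $\alpha_0\le F_0\le\beta_0$. A causal curve $\gamma$ starting at $x$ lifts to the $G$-causal curve $s\mapsto(\gamma(s),z+\ell(\gamma|_{[0,s]}))$. Since $A_\infty$ is invariant under such curves, $F_0$ is steep.

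We claim that $F_0$ has the following property:

$(**)$ *On each open $U\Subset\Omega$, the function is $\eta$-steep for some $\eta>0$.*

Choose $R$ with $|F_0|\le R$ on $U$. The compact set $\overline U\times[-R-1,R+1]$ misses $L$. So $a_k\ge\eta$ on it for some $k$ and some $\eta>0$.

Let $\gamma$ be a $g_\eta$-causal curve in $U$ from $x$ to $y$. Take $(x,z)\in A_\infty$ with $z>F_0(x)-1$, and lift $\gamma$ as above, now using $g_\eta$-length. Until its height reaches $R+1$, the lift is $(G-a_k\theta^2)$-causal. During that time it stays in $A_\infty$, so its height is at most $R$. Hence the height never reaches $R+1$, and $F_0(y)\ge z+\ell_{g_\eta}(\gamma)$. Taking the supremum over $z$ proves $(**)$.

Replace $F_0$ by its lower semicontinuous envelope. The bounds are preserved. So are steepness and $(**)$, by Lemma 2.1 applied to $g$ and to $g_\eta$ on the components of $U$. In particular, $F_0$ is now Borel.

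*Step 3: regularisation.* Choose compact sets $K_j$ covering $\Omega$, and open sets $K_j\subset U_j\Subset\Omega$, each relatively compact in a chart, such that $(U_j)$ is locally finite in $\Omega$. Choose $0\le\chi_j\in C_c^\infty(U_j)$, positive on $K_j$.

We construct Borel functions $F_j$ with these properties:

- $F_j$ is steep on $M$ and satisfies $(**)$;
- $F_j$ is smooth near $K_1\cup\dots\cup K_j$;
- $\alpha_j\le F_j\le\beta_j$ for some continuous $\alpha_j>\alpha$ and $\beta_j<\beta$;
- $F_j=F_{j-1}$ outside $\operatorname{supp}\chi_j$.

For small $s\in\mathbb R^n$, define $\phi_s(x)=x+\chi_j(x)s$ in the chart, and extend it by the identity. This is a diffeomorphism preserving $U_j$. For a smooth probability density $\psi$ supported close to $0$, set
$$F_j(x)=\int F_{j-1}(\phi_s(x))\,\psi(s)\,ds.$$
Define $\alpha_j,\beta_j$ by the same averaging of $\alpha_{j-1},\beta_{j-1}$. The fourth property is clear. The third follows from uniform continuity if $\operatorname{supp}\psi$ is small enough.

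On $\{\chi_j>0\}$ we have
$$F_j(x)=\chi_j(x)^{-n}\int F_{j-1}(y)\,\psi\!\left(\frac{y-x}{\chi_j(x)}\right)dy,$$
which is smooth. Smoothness near the compact set $K_1\cup\dots\cup K_{j-1}$ is retained when $\operatorname{supp}\psi$ is small. This gives the second property.

For the first property, let $F_{j-1}$ be $\eta$-steep on $U_j$. The $h$-unit future $g_{\eta/2}$-causal vectors over $\overline{U_j}$ form a compact set, on which $\theta(v)>0$ and $g_\eta(v,v)<g_{\eta/2}(v,v)$. For small $s$, these vectors therefore satisfy
$$\theta(d\phi_sv)>0,\qquad g_\eta(d\phi_sv,d\phi_sv)\le g_{\eta/2}(v,v).$$
So each $F_{j-1}\circ\phi_s$ is $\eta/2$-steep on $U_j$, and so is the average $F_j$. Outside $\operatorname{supp}\chi_j$ nothing has changed. By locality, $F_j$ is steep and satisfies $(**)$.

The sequence $(F_j)$ is constant in $j$ on $\Lambda(f)$, and is eventually constant in $j$ near each point of $\Omega$. Its pointwise limit $F$ is steep, lies between $\alpha$ and $\beta$, and is smooth on $\Omega$. ∎

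## 6. Proofs of Theorem 1, Corollary 3 and Theorem 4

**Proof of Theorem 1.** The existence of a steep function implies that $d$ is finite. Conversely, suppose $d$ is finite. Take a steep $f$ from Lemma 2.2, or from Proposition 3.2 if $M$ is strongly causal. Put $\Lambda=\Lambda(f)$. By Lemma 2.1(c) and Proposition 3.1, $\Lambda$ is closed and satisfies 2 and 3. Theorem 5.1 supplies $F$. ∎

**Proof of Corollary 3.** (a) If there are no null lines, then $\Lambda=\varnothing$ in Theorem 1. So $d$ is finite if and only if a smooth steep function exists. The equivalence with embeddability is [MS, Theorem 1.1].

(b) Take $F$ and $\Lambda$ from Theorem 1, and let $x\notin\Lambda$. On a small $h$-ball of radius $r$ about $x$, we have $dF(v)\ge c|v|_h$ for future causal $v$, with $c>0$. Along any causal curve that starts in the ball of radius $r/2$ and leaves the ball of radius $r$, the function $F$ increases by at least $cr/2$. Since $F$ is continuous at $x$, such a curve cannot both start and end sufficiently close to $x$. So strong causality holds at $x$. ∎

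**Proof of Theorem 4.** Steepness gives $d(p,q)\le\max\{F(q)-F(p),0\}$ for every $F\in\mathcal S$. The case $p=q$ is trivial. Fix $p\neq q$, $\lambda>1$ and $\varepsilon>0$.

*The case where $d$ is continuous at $(p,q)$.* Choose distinct points $p'\ll p$ and $q'\gg q$ with $d(p',q')<d(p,q)+\varepsilon$. Apply Lemma 2.2 to $(p',q')$. By Lemma 2.1(b), the resulting $f$ satisfies $f^+(q)-f^-(p)<d(p,q)+\varepsilon$.

In Theorem 5.1, choose $\alpha$ and $\beta$ with $\alpha(p)>\lambda f^-(p)-\varepsilon$ and $\beta(q)<\lambda f^+(q)+\varepsilon$. We obtain $F$ as in Theorem 1 with
$$F(q)-F(p)\le\lambda(d(p,q)+\varepsilon)+2\varepsilon.$$
Let $\varepsilon\downarrow0$ and $\lambda\downarrow1$.

*The general case.* Apply Lemma 2.2 to $(p,q)$, and restrict $f$ to the spacetime $M'=M\setminus\{p,q\}$. Take a short future timelike arc $\sigma_p$ from $p$ and a short past timelike arc $\sigma_q$ from $q$. With $p$ and $q$ omitted, these arcs are closed in $M'$. We have $f^-\ge f^+(p)$ on $\sigma_p$ and $f^+\le f^-(q)$ on $\sigma_q$.

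A partition of unity therefore gives functions $\alpha,\beta$ on $M'$, as in Theorem 5.1, with
$$\alpha=\lambda f^+(p)-\varepsilon\ \text{ on }\sigma_p,\qquad\beta=\lambda f^-(q)+\varepsilon\ \text{ on }\sigma_q.$$
That theorem yields a steep $F'$ on $M'$, smooth outside $\Lambda'=\Lambda(f|_{M'})$.

The set $\Lambda'\cup\{p,q\}$ is closed in $M$. To see that it is thin, consider one of the geodesics forming $\Lambda'$. Either it has infinite $h$-length, or it has both endpoints in $\{p,q\}$. In the second case it leaves a fixed small normal ball about its initial endpoint. So all these geodesics have length greater than $2\delta$, for some fixed $\delta>0$. Hence $\Lambda'\subset E_\delta^+\cup E_\delta^-$, and Proposition 3.1 applies in $M$.

It remains to extend $F'$ to $M$. For $y\ll y'$, the distance $d(y,y')$ is the supremum of the lengths of piecewise smooth timelike curves. If $y,y'\in M'$, these curves can be perturbed to avoid $p$ and $q$, since $n\ge2$. Hence $F'(y')-F'(y)\ge d(y,y')$. As in Lemma 2.1, the functions
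$$F_-(x)=\sup_{M'\cap I^-(x)}F',\qquad F_+(x)=\inf_{M'\cap I^+(x)}F'$$
are finite and steep on $M$, and $F_-\le F_+$. Both equal $F'$ wherever $F'$ is continuous. Taking limits along $\sigma_p$ and $\sigma_q$ gives
$$F_-(q)-F_+(p)\le\lambda d(p,q)+2\varepsilon.$$

Define
$$F(x)=\begin{cases}\max\{F_-(x),\,F_+(p)+d(p,x)\},&x\in J^+(p),\\ F_-(x),&\text{otherwise.}\end{cases}$$
This function is steep by the reverse triangle inequality. Steepness of $F_+$ gives $F_-\le F\le F_+$. Thus $F=F'$ on $M'\setminus\Lambda'$, and $F\in\mathcal S$. Finally, $F(p)=F_+(p)$, so
$$F(q)-F(p)\le\lambda d(p,q)+2\varepsilon.$$
Let $\varepsilon\downarrow0$ and $\lambda\downarrow1$. ∎

## 7. Sharpness: proof of Theorem 2

We first take $n=2$. The hypothesis implies that $K$ is Lebesgue null, and hence nowhere dense. Call the components of $\mathbb R\setminus K$ *gaps*.

**The spacetime.** Define $w:\mathbb R\to[0,\infty)$ by
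$$w(v)=\frac{(v-v_0)(v_1-v)}{v_1-v_0}\quad\text{on each bounded gap }(v_0,v_1),$$
and by $w=\operatorname{dist}(\cdot,K)$ elsewhere. On each gap, $w$ is smooth and $|w'|\le1$. Everywhere,
$$\tfrac12\operatorname{dist}(\cdot,K)\le w\le\operatorname{dist}(\cdot,K).$$

Let $\mathbb T=\mathbb R/\mathbb Z$. Choose a smooth $b\ge0$ on $\mathbb T$, supported in the arc $[0,\frac12]$, with $\int b=1$. Set
$$M=(\mathbb T\times\mathbb R)\setminus\big([0,\tfrac12]\times K\big),\qquad g=-du\,\big(dv-b(u)w(v)\,du\big).$$
The metric is Lorentzian. It is smooth because $b$ vanishes near every point of $M$ with $v\in K$. Orient time so that causal curves satisfy $\dot u\ge0$ and $\dot v\ge bw\dot u$. Then $v$ is nondecreasing along causal curves.

For a gap $\Gamma$, let $\sigma$ be a primitive of $1/w$ on $\Gamma$. It is a diffeomorphism onto $\mathbb R$. On $\mathbb T\times\Gamma$ introduce the coordinates
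$$2t=\sigma(v)+u-\int_0^ub,\qquad \xi=u-t\pmod1.$$
They are well defined because $u-\int_0^ub$ is periodic. In these coordinates,
$$g=w(v)(-dt^2+d\xi^2),\qquad(t,\xi)\in\mathbb R\times\mathbb T.$$
Thus each cylinder $\mathbb T\times\Gamma$ is globally hyperbolic. It is causally convex in $M$ by monotonicity of $v$.

**The distance is finite.** The function $\Phi(v)=\int_0^vw^{-1/2}$ is finite, continuous and strictly increasing, by the hypothesis on $K$. Put $Y=\sigma^{-1}(2t)$ on each cylinder, and $Y=v$ where $v\in K$. Let $f=\Phi(Y)$.

On a cylinder, $|\sigma(Y)-\sigma(v)|\le1$, and $\log w$ is 1-Lipschitz as a function of $\sigma$. Therefore
$$w(Y)\ge e^{-1}w(v),\qquad |Y-v|\le e\,w(v).$$
The second inequality shows that $f$ is continuous on $M$. The first shows that $f$ is steep on each cylinder, because
$$df=2\sqrt{w(Y)}\,dt\quad\text{and}\quad2\sqrt{w(Y)}\ge\sqrt{w(v)}.$$

A causal curve spends an interval of parameters in each cylinder that it meets. On the remaining parameters $v\in K$, so $\dot v=0$ almost everywhere there and no length accumulates. Since $f$ maps $\mathbb T\times\Gamma$ onto $\Phi(\Gamma)$, it is nondecreasing along the whole curve. Summing over the gaps shows that $f$ is steep on $M$. Hence $d$ is finite.

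**The singular set.** We claim that, if $v(p)=k\in K$, then
$$I^+(p)=\{v>k\},\qquad I^-(p)=\{v<k\}.\tag{4}$$
The fields $\partial_v$ and $X=\partial_u+bw\,\partial_v$ are future null. Follow $\partial_v$ from $p$ to a height $k+\varepsilon\notin K$, with $\varepsilon>0$ arbitrarily small. Then follow $X$ for at most one turn. Since $w(v)\le v-k$, the height stays at most $k+e\varepsilon$.

Following $\partial_v$ again, we reach any prescribed point of $(\frac12,1)\times(k,\infty)$. Following $X$ once more, we reach any remaining point with $v>k$. So the open set $\{v>k\}$ lies in $J^+(p)$, and hence in $I^+(p)$. The reverse inclusion holds because $v$ increases strictly on timelike curves. The statement about $I^-(p)$ is dual.

Now write $p=(u_0,k)$. By (4), $p\ll(u_0\pm s,k+s^2)$ for small $s>0$. A timelike curve from $p$ to $(u_0-s,k+s^2)$ must travel around $\mathbb T$, so strong causality fails at $p$.

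If $\varphi$ is nondecreasing along timelike curves, then $\varphi(u_0\pm s,k+s^2)\ge\varphi(p)$. If $\varphi$ is differentiable at $p$, this forces $\partial_u\varphi(p)=0$. Since $\partial_u$ is null at $p$, the gradient is not timelike.

**The distance is continuous.** It suffices to prove upper semicontinuity at each $(p,q)$. If $f(q)\le f(p)$, this follows from $d(p',q')\le\max\{f(q')-f(p'),0\}$. If $p$ and $q$ lie in the same cylinder, it follows from global hyperbolicity and causal convexity.

In the remaining case, fix $\varepsilon>0$. There is a level set $S=\{f=c\}\subset I^+(p)$, with $f(p)<c<f(q)$, such that
$$d(p',x)\le d(p,x)+\varepsilon\quad\text{for all }x\in S\text{ and all }p'\text{ near }p.$$
Indeed, if $v(p)\in K$, take $c<f(p)+\varepsilon$ and use (4) and steepness. If $p$ lies in a cylinder, take a circle $\{t=\text{const}\}$ of that cylinder lying in $I^+(p)$. Then use compactness of the circle and continuity of $d$ on the cylinder.

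For $(p',q')$ near $(p,q)$, every causal curve from $p'$ to $q'$ crosses $S$. The reverse triangle inequality gives $d(p',q')\le d(p,q')+\varepsilon$. The dual argument gives $d(p,q')\le d(p,q)+\varepsilon$ for $q'$ near $q$. This proves upper semicontinuity.

**Higher dimensions.** Take the product with Euclidean $\mathbb R^{n-2}$. The distance from $(p,\zeta)$ to $(q,\zeta')$ is
$$\sqrt{\max\{d(p,q)^2-|\zeta-\zeta'|^2,0\}},$$
which is finite and continuous. The arguments about the singular set apply in each slice $\zeta=\text{const}$.

**A set of dimension $n-\frac12$.** Let $K$ be the symmetric Cantor set whose $m$-th stage consists of $2^m$ intervals of length
$$r_m=4^{-m}(m+1)^{-4}.$$
It is Lebesgue null. The integral of $\operatorname{dist}(\cdot,K)^{-1/2}$ over its bounded gaps is at most a constant times
$$\sum_m2^m\sqrt{r_m}=\sum_m(m+1)^{-2}<\infty.$$
The mass distribution principle gives
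$$\dim_HK=\lim_{m\to\infty}\frac{m\log2}{-\log r_m}=\frac12.$$
Hence $\dim_H\Sigma=n-\frac12$. ∎

These examples show in particular that finite continuous distance does not imply stable causality, an implication conjectured in [RW1]. Other examples on the independence of these properties from the causal hierarchy are given in [RW2]. The new feature here is the size of $\Sigma$.
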